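# Singular contact points in nonlocal capillarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the nonlocal Young's law can fail for energy-minimizing droplets in three dimensions. For every exponent $s\in(0,1)$ and every relative adhesion coefficient $\sigma\in(-1,1)$, we construct a smooth, positive, homogeneous kernel for which a circular cone standing on its vertex, or its complement, minimizes the capillarity energy in a half-space. The same singularity occurs for volume-constrained minimizers in smooth containers with smooth potentials. Dimension three is the lowest in which such a cone exists.

## 1. Introduction and main results

A droplet at rest in a container meets the wall at the angle prescribed by Young's law. For the classical energy in three dimensions, this holds at every contact point of every minimizer. It was proved by Taylor [Tay77], and by De Philippis and Maggi [DPM15, DPM17] for all smooth elliptic anisotropies. Singular contact points are known only in higher dimension, see [FTW26].

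Maggi and Valdinoci [MV17] replaced surface tension by long-range interactions of the type introduced in [CRS10], and derived a nonlocal Young's law. De Luca, Dipierro and Valdinoci [DDV22] extended it to anisotropic kernels, allowing different orders for the liquid–air and liquid–solid interactions. Both derivations *assume* that the interface is a $C^{1,\alpha}$ manifold with boundary near the contact point, so that the droplet blows up to a wedge. For the isotropic kernel, Dipierro, Maggi and Valdinoci [DMV22] proved that planar minimizing cones are wedges, and asked whether this rigidity persists in higher dimension.

We prove that, for the kernels of [DDV22], it fails in dimension three. Thus the regularity assumption cannot be removed, and the theorem of Taylor and De Philippis–Maggi has no counterpart in this theory.

### 1.1. Interaction kernels and minimizers

Let $\mathcal K(n,s)$ be the class of kernels
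$$K(X)=a(X/|X|)\,|X|^{-n-s},\qquad a\in C^\infty(S^{n-1})\ \text{ even and positive.}\tag{1.1}$$
More generally, we call an even kernel *regular of order $s$* if it is smooth away from the origin, $K\ge c|X|^{-n-s}$, $|D^jK|\le C_j|X|^{-n-s-j}$ for all $j\ge 0$, and $\varrho^{n+s}K(\varrho X)$ converges to an element of $\mathcal K(n,s)$ as $\varrho\searrow0$. Such kernels satisfy the structural assumptions of [DDV22].

Write $I_K(A,B)=\iint_{A\times B}K(x-y)\,dx\,dy$. The energy of a droplet $F$ in a bounded container $\Omega$ is
$$\mathcal C(F)=I_{K_1}(F,\Omega\setminus F)+\sigma I_{K_2}(F,\Omega^c)+\int_Fg .\tag{1.2}$$
When $K_1=K_2=K$ and $\Omega$ is possibly unbounded, we use the localized energy
$$\mathcal E_R(F)=\frac12\iint_{\Omega^2\setminus(B_R^c)^2}|\chi_F(x)-\chi_F(y)|K(x-y)\,dx\,dy+\sigma\int_{F\cap B_R}V_\Omega,$$
where $V_\Omega(x)=\int_{\Omega^c}K(x-y)\,dy$. A set $E$ is a *minimizer in* $H=\{x_n>0\}$ if, with $\Omega=H$, we have $\mathcal E_R(E)<\infty$ and $\mathcal E_R(E)\le\mathcal E_R(F)$ for all $R>0$ and all $F\subseteq H$ that agree with $E$ outside $B_R$.

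Passing from $F$ to $\Omega\setminus F$ and changing the signs of $\sigma$ and $g$ alters these energies by a constant. It therefore suffices to consider $\sigma\ge0$.

### 1.2. Main results: failure of the nonlocal Young's law

Let
$$\Gamma=\Big\{x\in\mathbb R^n:\ x_n>\sqrt{x_1^2+x_2^2}\Big\}.$$
This set touches $\partial H$ along a subspace of dimension $n-3$, which is a single point when $n=3$.

**Theorem 1.1.** *Let $n\ge3$, $s\in(0,1)$ and $\sigma\in[0,1)$. There is $K\in\mathcal K(n,s)$ for which $\Gamma$ is a minimizer in $H$. More precisely, there is $c>0$ such that*
$$\mathcal E_R(F)-\mathcal E_R(\Gamma)\ge c\int_{F\triangle\Gamma}\frac{\operatorname{dist}(x,\partial\Gamma)}{|x|^{1+s}}\,dx\tag{1.3}$$
*whenever $F\subseteq H$ agrees with $\Gamma$ outside $B_R$. For the same kernel and the coefficient $-\sigma$, the set $H\setminus\Gamma$ is a minimizer in $H$.*

In [DDV22, Theorems 1.4 and 1.6], a contact angle in $(0,\pi)$ is obtained when $s_1>s_2$, when $\sigma=0$, and when $s_1=s_2$ and $|\sigma|K_2\le(1-\varepsilon_0)K_1$. Global minimizers can be singular in each of these regimes.

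**Theorem 1.2.** *There are a smooth bounded convex set $\Omega\subset\mathbb R^3$ and a convex set $E\subset\Omega$ such that $\overline E\cap\partial\Omega=\{0\}$, $\partial E\setminus\{0\}$ is smooth, $E=\Gamma$ near the origin, and the following holds.*

*Let $s_1,s_2\in(0,1)$ and $\sigma\ge0$, with $s_1\ge s_2$ or $\sigma=0$. Then there are kernels $K_i$, regular of order $s_i$, and $g\in C_c^\infty(\mathbb R^3)$ such that $E$ is the unique minimizer of (1.2) among sets of volume $|E|$.*

*If $s_1=s_2$, one can take $K_1=K_2\in\mathcal K(3,s_1)$ when $\sigma<1$, and $\sigma K_2=K_1/2$ otherwise. For $\sigma<0$ the corresponding statement holds for $\Omega\setminus E$.*

This droplet has exactly one contact point, and no blow-up at that point is a wedge.

The dimension in Theorem 1.1 is optimal. This follows from the known planar argument of [SV13, CSV19, DMV22], which we include for completeness.

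**Proposition 1.3.** *Let $n=2$, $K\in\mathcal K(2,s)$ and $\sigma\in(-1,1)$. A cone that is a minimizer in $H$ is empty, all of $H$, or a sector with one side on $\partial H$.*

Our kernels are far from isotropic. The question of [DMV22] for the particular kernel $|X|^{-n-s}$ is not settled here.

### 1.3. Related results and ideas of the proof

Singular minimizing cones for the fractional perimeter were recently found in dimension seven for small $s$ [Pal26], and in dimension eight [NP26, dPW26]. We know of no earlier example of a singular contact point in nonlocal capillarity.

The idea of adapting the functional to a given cone goes back to Morgan [Mor91], see also [MY21]. We use the nonlocal calibrations of Cabré [Cab20] and Pagliari [Pag20], in the one-sided form of De Philippis and Paolini [DPP09].

The kernel is built from two mechanisms.

- The classical formula for the Riesz equilibrium measure of an interval gives a degenerate kernel for which the hyperboloids inside $\Gamma$ have curvature exactly proportional to the wall potential. This lets us reach every $\sigma$, but gives no strict inequality.
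- Interactions almost parallel to the generators of $\Gamma$ cost little curvature, yet make the cone very stiff. The stiffness comes from a Hardy inequality along rays, available because $3-s>2$. We exhibit it by a radial inversion, as in [DdPW18]. It pays for replacing the degenerate kernel by a smooth positive one.

### 1.4. Organization of the paper

Section 2 sets up the calibrations. Sections 3 and 4 treat the two mechanisms. Theorem 1.1 is proved in Section 5, Theorem 1.2 in Section 6, and Proposition 1.3 in Appendix A.

## 2. Calibrations in a container

Unless stated otherwise, $n=3$ and $s$ is fixed. For $x=(x',z)$ we write
$$r=|x'|,\qquad d=z-r,\qquad q=z^2-r^2,\qquad \lambda=q/z^2,\qquad \Lambda=-\lambda .$$
Kernels have the form (1.1) with $a\ge0$, and are invariant under rotations about the vertical axis. We set $\langle f\rangle=\frac1\pi\int_0^\pi f(\phi)\,d\phi$.

A *calibration* of $E\subseteq\Omega$ is an antisymmetric function $\zeta:\Omega\times\Omega\to[-1,1]$, equal to $1$ on $E\times(\Omega\setminus E)$. We also require that the integrals $\int_{\Omega\setminus B_\tau(x)}\zeta(x,y)K(x-y)\,dy$ converge a.e. as $\tau\searrow0$, and are dominated by a function integrable on bounded sets. Integrals of $\zeta K$ are understood as these principal values.

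**Lemma 2.1.** *If $\mathcal E_R(E)<\infty$ and $F\subseteq\Omega$ agrees with $E$ outside $B_R$, then*
$$\mathcal E_R(F)-\mathcal E_R(E)\ge\int(\chi_F-\chi_E)\,p,\qquad p(x):=\int_\Omega\zeta(x,y)K(x-y)\,dy+\sigma V_\Omega(x).$$

*Proof.* We have $|\chi_F(x)-\chi_F(y)|\ge\zeta(x,y)(\chi_F(x)-\chi_F(y))$, with equality for $F=E$. Subtract the two relations and integrate against $K\chi_{\{|x-y|>\tau\}}$. Then use antisymmetry and let $\tau\searrow0$. ∎

Let $\mathbf H_L(x)=\mathrm{p.v.}\int(\chi_{L^c}-\chi_L)(y)K(x-y)\,dy$ be the nonlocal mean curvature of $L$. By scaling, there are constants $m=m(K)$ and $b=b(K)\geq 0$, linear in $K$, such that
$$V_H=\tfrac m2\,z^{-s}\ \text{ in }H,\qquad \mathbf H_\Gamma=b\,z^{-s}\ \text{ on }\partial\Gamma\setminus\{0\}.$$
The *potential* of a calibration of $\Gamma$ in $H$ is
$$h(x)=\int_H\zeta(x,y)K(x-y)\,dy+V_H(x).$$
If $b=\frac{1-\sigma}2m$, then $p=h-bz^{-s}$. Our calibrations are invariant under dilations, so we evaluate $h$ at $z=1$. By Lemma 2.1, estimate (1.3) follows once we have $b=\frac{1-\sigma}{2}m$ and
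$$h\le b-c\lambda\ \ \text{ for }r<1,\qquad h\ge b+c\min\{\Lambda,1\}\ \ \text{ for }r>1.\tag{2.1}$$

We use three elementary facts.

- The restrictions of $\zeta$ to $\Gamma\times\Gamma$ and to $(H\setminus\Gamma)^2$ can be chosen independently.
- If $\zeta_i$ is a calibration for $K_i$, then $\sum\zeta_iK_i/\sum K_i$ is one for $\sum K_i$, and the potentials add.
- If $\zeta(x,y)=\operatorname{sgn}(u(x)-u(y))$, then $h(x)=\mathbf H_{L_x}(x)$ with $L_x=\{y\in H:u(y)>u(x)\}$. We call this *ordering by $u$*.

For all the orderings below, the level set through $x$ is uniformly $C^2$ at a scale $\varrho$ comparable to the distance from $x$ to a finite union of planes, cones and lines. The truncated integrals are then bounded by $C\varrho^{-s}$, which gives the required domination. Averaging and Lipschitz cutoffs preserve this property.

**Lemma 2.2.** *Every kernel admits a calibration of $\Gamma$ with $h\le b(1+12\lambda)$ for $r<1$ and $h\ge b(1-\min\{\Lambda,1\})$ for $r>1$.*

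*Proof.* Outside $\Gamma$, order by $d$. Then $L_x\subseteq\Gamma+d(x)e_3$, so $h\ge br^{-s}$.

Inside $\Gamma$, take $\xi\in\mathbb R^2$ with $|\xi|<1/2$, and order by the function $u_\xi$ defined by $|x'-u_\xi\xi|=z-u_\xi$. Its superlevel sets are the translates $\Gamma+t(\xi,1)$, so the potential is $b(1-u_\xi)^{-s}$. The triangle inequality gives $\frac23d\le u_\xi\le2d$ and $1-u_\xi\ge\frac23|x'-\xi|$. Hence
$$(1-u_\xi)^{-s}\le1+\frac{u_\xi}{1-u_\xi}\le 1+\frac{3\lambda}{|x'-\xi|}.$$
Now average over $\xi$. ∎

## 3. Hyperboloids and the equilibrium measure of an interval

For an even weight $0\le w\in C_c^\infty(-1,1)$, let
$$K_w(X)=\frac s{2\pi}|X'|^{-3-s}\,w(X_3/|X'|).$$
Writing $X=t(\omega,\eta)$ with $\omega\in S^1$, we get
$$\int fK_w=\frac s{2\pi}\int_0^1w(\eta)\int_{S^1}\int_{\mathbb R}f\big(t(\omega,\eta)\big)\frac{dt}{|t|^{1+s}}\,d\omega\,d\eta .$$
In particular $m(K_w)=2\int_0^1\eta^sw$. Suppose that each line $x+t(\omega,\eta)$ meets $L$ in a $t$-interval of length $\ell$ with an endpoint at $t=0$. Then
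$$\mathbf H_L(x)=\frac1\pi\int_0^1w(\eta)\int_{S^1}\ell^{-s}\,d\omega\,d\eta.\tag{3.1}$$

Let $A_w(r)$ be the potential of the ordering by $q$, so that $A_w(1)=b(K_w)$. For $z=1$ and $k=x'\cdot\omega$,
$$q\big(x+t(\omega,\eta)\big)-q(x)=2t(\eta-k)-t^2(1-\eta^2).$$
The line leaves $H$ at $t=-1/\eta$. Therefore $\ell^{-s}=\varphi_\eta(k)$, where
$$\varphi_\eta(k)=\Big(\frac{1-\eta^2}{2|\eta-k|}\Big)^s\ \text{ if }k<\eta,\qquad \varphi_\eta(k)=\max\Big\{\Big(\frac{1-\eta^2}{2|\eta-k|}\Big)^s,\ \eta^s\Big\}\ \text{ if }k>\eta .$$
For $k\le1$ the maximum is attained by the first entry. We obtain
$$A_w(r)=\langle\Phi_w(r\cos\phi)\rangle,\qquad\Phi_w(k):=\int_0^1w(\eta)\big(\varphi_\eta(k)+\varphi_\eta(-k)\big)\,d\eta,$$
together with
$$\Phi_w(k)=2^{-s}\int_{-1}^1\frac{w(\eta)(1-\eta^2)^s}{|\eta-k|^s}\,d\eta\qquad\text{for }|k|\le1,\tag{3.2}$$
$$\Phi_w(k)\ge\frac{m(K_w)}2+|4k|^{-s}\int_0^1w(\eta)(1-\eta^2)^s\,d\eta\qquad\text{for }|k|\ge1.\tag{3.3}$$

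We also apply these formulas to the singular weight
$$w_0(\eta)=\frac{\cos(\pi s/2)}\pi\,(1-\eta^2)^{-\frac{1+s}2}.$$
The next identity is the classical equilibrium property, see [Lan72].

**Lemma 3.1.** *We have $2\int_0^1\eta^sw_0=1$, and $\Phi_{w_0}=2^{-s}$ on $[-1,1]$.*

*Proof.* With $\eta=\sin\theta$,
$$\int_{-1}^1\frac{(1-\eta^2)^{\frac{s-1}2}}{|\eta-k|^s}\,d\eta=\frac12\int_0^{2\pi}\Big|\frac{\sin\theta-k}{\cos\theta}\Big|^{-s}d\theta .$$
The quotient is the slope of the line from $(0,k)$ to $(\cos\theta,\sin\theta)$. A line of inclination $\vartheta$ meets the unit circle at angles $\theta_1,\theta_2$ with $\theta_1+\theta_2=2\vartheta+\pi$ modulo $2\pi$. So $\vartheta$ is uniformly distributed, and the integral equals $\int_{-\pi/2}^{\pi/2}|\tan\vartheta|^{-s}d\vartheta=\pi/\cos(\pi s/2)$. The same substitution gives the first assertion. ∎

It matters below that $2^{-s}>1/2$.

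To truncate $w_0$, we split it into pieces. Call a weight $w$ a *bump of scale* $\delta\in(0,2]$ if, for a fixed constant $M$, it is supported in $\{\delta/M\le1-\eta^2\le\delta\}$ and $\delta w+\delta^2|w'|\le M$. Set
$$G_\delta(\lambda)=\int_0^\lambda\delta^s(\tau+\delta)^{-\frac12-s}\,d\tau .$$
Then $G_\delta(\lambda)\le\lambda/\sqrt\delta$, with comparability for $\lambda\le\delta$, and $G_\delta(1)\to0$ as $\delta\to0$.

**Lemma 3.2.** *For a bump of scale $\delta$, with $C=C(s,M)$:*

1. *$\Phi_w\le C$ on $[-1,1]$, and $b(K_w)\le C(\delta^s+G_\delta(1))$;*
2. *$|A_w(r)-A_w(1)|\le CG_\delta(\lambda)$ for $r\le1$;*
3. *$A_w(r)-A_w(1)\ge-C\big(\min\{\Lambda/\sqrt\delta,\sqrt\delta\}+\delta^s\Lambda\big)$ for $0\le\Lambda\le1$.*

*Proof.* By (3.2), $\Phi_w\le C$ on $[-1,1]$ and $A_w(0)\le C\delta^s$. We claim that
$$|\Phi_w'(k)|\le C\delta^s(|1-k|+\delta)^{-1-s}\qquad\text{for }k\ge0.$$
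For $k\le1-2\delta$ and for $k\ge1$, differentiate $\varphi_\eta$ and use $|k\pm\eta|\ge c(|1-k|+\delta)$ on the support of $w$. For the remaining $k$, put the derivative on the weight in the convolution (3.2).

Integrating in $\phi$ gives $|A_w'(r)|\le C\delta^s(1-r+\delta)^{-1/2-s}$ for $r\le1$, and $|A_w'(r)|\le C/\sqrt\delta$ for $0\le\Lambda\le\delta$. This proves 1 and 2, and also 3 when $\Lambda\le\delta$.

For $\Lambda\ge\delta$ we fix $\eta$ and compare $\varphi_\eta(rk)$ with $\varphi_\eta(k)$, where $k=\cos\phi$.

If $k<0$, then $\varphi_\eta(rk)\ge r^{-s}\varphi_\eta(k)$. The average loss is at most $C\delta^s\Lambda$.

If $k>0$, then $\varphi_\eta(rk)\ge\min\{\varphi_\eta(k),\eta^s\}$, since $\varphi_\eta$ increases up to $\eta$ and is at least $\eta^s$ afterwards. The loss is thus at most $(\varphi_\eta(k)-\eta^s)_+$. For $\eta\ge1/2$ this vanishes unless $\phi\le C\sqrt\delta$, and we have $|\cos\phi-\eta|\ge c\sqrt\delta\,|\phi-\arccos\eta|$. So its average is at most $C\sqrt\delta$. For $\eta\le1/2$ the same bound is immediate, because then $\delta\ge3/4$. ∎

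Take a smooth dyadic partition of unity $\sum_{i\ge0}\chi_i=1$ on $(0,1]$, with $\chi_i$ supported in $[2^{-i-1},2^{1-i}]$. Then $\chi_i(1-\eta^2)w_0(\eta)$ is $\delta_i^{(1-s)/2}$ times a bump of scale $\delta_i=2^{1-i}$. For small dyadic $\varepsilon$, let $w^\varepsilon$ be the sum of the pieces with $\delta_i\ge\varepsilon$, and set
$$\mathcal G_\varepsilon(\Lambda)=\min\{\Lambda/\sqrt\varepsilon,\ \sqrt\Lambda\}.$$

**Corollary 3.3.** *As $\varepsilon\to0$, we have $m(K_{w^\varepsilon})\to1$ and $\Phi_{w^\varepsilon}\to2^{-s}$ uniformly on $[-1,1]$. Moreover,*
$$A_{w^\varepsilon}(r)-A_{w^\varepsilon}(1)\le C\varepsilon^{\frac{1-s}2}G_\varepsilon(\lambda)\qquad\text{for }r\le1,\tag{3.4}$$
$$A_{w^\varepsilon}(r)-A_{w^\varepsilon}(1)\ge-C(\Lambda+\varepsilon)^{\frac{1-s}2}\mathcal G_\varepsilon(\Lambda)\qquad\text{for }0\le\Lambda\le1.\tag{3.5}$$

*Proof.* The limits follow from Lemma 3.1 and Lemma 3.2(1). Summing Lemma 3.2(3) over the retained pieces gives (3.5). Summing Lemma 3.2(2) over them gives (3.4) for $\lambda\le\varepsilon$.

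For $\lambda\ge\varepsilon$, use that $A_{w_0}$ is constant on $[0,1]$, and sum Lemma 3.2(2) over the discarded pieces instead. This suffices because $G_\delta(\lambda)\le CG_\varepsilon(\lambda)$ when $\delta\le\varepsilon\le\lambda$. ∎

## 4. Kernels concentrated near the generators of the cone

Set
$$\gamma=\frac{1-s}2,\qquad u=q\,z^{\gamma-1}.$$
Given $0\le\psi\in C_c^\infty(0,1)$ with $\int\psi=1$, define
$$W_\delta(\eta)=\delta^{-1}|\eta|^{-3-s}\,\psi\big((\eta^{-2}-1)/\delta\big).$$
This is a bump of scale $\delta$, and $m(K_{W_\delta})=1$.

**Proposition 4.1.** *There are a profile $\psi$ and constants $c,\lambda_0,\delta_0>0$ such that, for $\delta\le\delta_0$, the ordering by $u$ for the kernel $K_{W_\delta}$ has potential $h\ge0$, and*
$$h\le b-cG_\delta(\lambda)\ \ \text{ for }0<\lambda\le1,\qquad h\ge b+c\,\mathcal G_\delta(\Lambda)\ \ \text{ for }0<\Lambda\le\lambda_0 .$$

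*Proof.* Let $x=(r,0,1)$. We parametrize lines by their height $y$, as $x+(y-1)(v,1)$, and write
$$v=\rho(\cos\phi,\pm\sin\phi),\qquad e=\rho^2-1.$$
Let $\mu$ be the rotation invariant probability measure in $v$ under which $e$ has density $\delta^{-1}\psi(e/\delta)$. With lengths measured in $y$, formula (3.1) reads $h=\int\ell^{-s}d\mu$.

Introduce
$$S(y)=\frac{y^{1-\gamma}-1}{y-1},\qquad D(y)=\frac{1-y^{-\gamma}}{y-1}.$$
Both functions are smooth, positive and decreasing on $(0,\infty)$, and tend to $0$ at infinity. They satisfy
$$yD=1-S,\qquad S(1)=1-\gamma,\qquad D(1)=\gamma,\qquad D(1/y)=y^{1+\gamma}D(y).$$
Along the line, $q-\lambda y^{1-\gamma}$ equals $y-1$ times
$$2-2r\rho\cos\phi-(y-1)e-\lambda S(y)\;=\;|x'-v|^2-y\big(e-\lambda D(y)\big).\tag{4.1}$$
For either sign of $\lambda$, the function $y(e-\lambda D(y))$ is strictly increasing where it is positive. So, for $v\ne x'$, the expression (4.1) has exactly one zero $Y>0$. The line meets $L_x$ in the interval between the heights $1$ and $Y$. Hence $\ell=|Y-1|$ and $h\ge0$. For $\lambda=0$ the length is
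$$\ell_0=|m_0|/e,\qquad m_0:=2-2\rho\cos\phi .$$

We treat three ranges of $\lambda$. In the first two, the estimates hold for each fixed $e\le\delta$, with constants independent of $\psi$.

**Step 1: $N\delta\le|\lambda|\le\lambda_0$,** with $N$ large and $\lambda_0$ small. By (4.1),
$$(Y-1)e=m_0+\lambda\Theta,\qquad\Theta=\frac{2\rho\cos\phi}{1+r}-S(Y).$$
We have $|\Theta|\le C$. There is $\phi_1\in(0,1)$, depending only on $s$, such that $\Theta\ge\gamma/2$ whenever $Y\ge1$ and $\phi\le\phi_1$. Also $-e\le m_0\le\phi^2$ for $\phi\le1$, and $m_0\ge c$ for $\phi\ge\phi_1$. On the range $\phi\ge\phi_1$ it follows that $|\ell^{-s}-\ell_0^{-s}|\le Ce^s|\lambda|$.

Let $\lambda>0$. Since $e<\lambda D(1)$, we have $Y>1$. For $\phi\le\phi_1$ and $N\ge8/\gamma$,
$$e\ell\ge m_0+\gamma\lambda/2\ge|m_0|+\gamma\lambda/4 .$$
So $\ell\ge\ell_0$ there, and $\ell\ge(1+\gamma/8)\ell_0$ for $\phi\le\sqrt\lambda$. The gain on this last interval is at least $ce^s\sqrt\lambda$, which absorbs the error $Ce^s\lambda$. Therefore
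$$\langle\ell_0^{-s}\rangle-\langle\ell^{-s}\rangle\ge c\int_0^{\sqrt\lambda}(1+\phi^2/e)^{-s}\,d\phi\ge\frac c2\,G_e(\lambda).\tag{4.2}$$

Let $\lambda<0$. If $Y<1$, then $\ell\le1$. If $Y\ge1$ and $\phi\le\phi_1$, then $e\ell\le m_0-\gamma\Lambda/2$. Thus $\ell\le\max\{1,\ell_0\}$ for $\phi\le\phi_1$, and $\ell\le1$ for $\phi\le\frac12\sqrt{\gamma\Lambda}$. On the other hand, $\ell_0\ge2$ for $\phi\ge4\sqrt e$, and $\int_0^{4\sqrt e}\ell_0^{-s}d\phi\le C\sqrt e$. Hence
$$\langle\ell^{-s}\rangle-\langle\ell_0^{-s}\rangle\ge c\sqrt\Lambda-C\sqrt e-C\Lambda\ge\frac c2\sqrt\Lambda .\tag{4.3}$$
This fixes $N$ and $\lambda_0$.

**Step 2: $\lambda_0\le\lambda\le1$.** By (4.1), $D(Y)\le e/\lambda_0$. So $Y\to\infty$ and $e\ell\to2-2r\cos\phi$, uniformly as $e\to0$.

The function $I(r)=\langle(2-2r\cos\phi)^{-s}\rangle$ is even and strictly convex on $(-1,1)$. Thus $I(r)\le I(\sqrt{1-\lambda_0})<I(1)\le\infty$. By Fatou's lemma, $\liminf_{e\to0}e^{-s}\langle\ell_0^{-s}\rangle\ge I(1)$. For small $e$ we get $\langle\ell^{-s}\rangle\le(1-c)\langle\ell_0^{-s}\rangle$, and (4.2) holds again.

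**Step 3: $|\lambda|\le N\delta$.** We show that, for a suitable $\psi$ and small $\delta$,
$$\frac{h-b}\lambda\le-\frac c{\sqrt\delta}.\tag{4.4}$$
Let $\mathcal M(y,\lambda)=\mu\{Y<y\}$. Then
$$h=s\ \mathrm{p.v.}\!\int_0^\infty\frac{\operatorname{sgn}(y-1)}{|y-1|^{1+s}}\,\mathcal M(y,\lambda)\,dy .\tag{4.5}$$

*The limit on compact sets.* Put $\lambda=\delta l$, $e=\delta\tau$ and $\phi=\sqrt\delta\,\theta$. For $y$ in a compact subset of $(0,\infty)$, the condition $Y<y$ forces $\theta\le C$. By (4.1) it reads
$$\tau>lD(y)+\theta^2/y+O(\delta),$$
where the error is $O(\delta)$ together with its derivatives. Solving for $\tau$ by the implicit function theorem, we find that
$$\delta^{-1/2}\mathcal M(y,\delta l)\to\sqrt y\,F\big(lD(y)\big)\ \text{ in }C^2_{\rm loc},\qquad F(\xi):=\frac1\pi\int_0^\infty\!\!\int_{\xi+\theta^2}^\infty\psi(\tau)\,d\tau\,d\theta .\tag{4.6}$$

*The tails.* The condition $Y<y$ also reads $\cos\phi>\Xi$, where $2r\rho\,\Xi=2-(y-1)e-\lambda S(y)$. Where $|\Xi|<1$ we have $|\partial_\lambda\Xi|\le C$. Moreover, there $R^2:=y^2-\lambda y^{1-\gamma}$ is positive and
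$$4r^2\rho^2(1-\Xi^2)=(y-1)^2(e_+-e)(e-e_-),\qquad e_\pm=\frac{(R\pm r)^2}{(y-1)^2}-1 .$$
One of the last two factors is at least $(e_+-e_-)/2=2rR/(y-1)^2$. Consequently,
$$|\partial_\lambda\mathcal M|\le\frac C\delta\int_{(0,\delta)\cap\{|\Xi|<1\}}\frac{de}{\sqrt{1-\Xi^2}}\le\frac C{\sqrt{\delta R}} .$$
Let $y_0=\lambda_+^{1/(1+\gamma)}$. Then $\partial_\lambda\mathcal M=0$ for $y<y_0$, and $R\ge y-y_0$ for $y>y_0$. So the contributions of $y$ near $0$ and near $\infty$ to $\sqrt\delta\,\partial_\lambda h$ are uniformly small.

*The limit of (4.5).* By the two previous points, uniformly for $0<|l|\le N$,
$$\sqrt\delta\,\frac{h-b}\lambda\to\frac sl\ \mathrm{p.v.}\!\int_0^\infty\frac{\operatorname{sgn}(y-1)}{|y-1|^{1+s}}\sqrt y\,\big[F(lD(y))-F(0)\big]dy=:-s\,\mathcal S(l).$$
Set $f(\xi)=(F(0)-F(\xi))/\xi$, and substitute $y\mapsto1/y$ on $(0,1)$. Since $s+\gamma-1=-\gamma$, we obtain
$$\mathcal S(l)=\int_1^\infty\frac{\sqrt y\,D(y)}{(y-1)^{1+s}}\Big[f\big(lD(y)\big)-y^{-\gamma}f\big(ly^{1+\gamma}D(y)\big)\Big]dy .\tag{4.7}$$

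*The choice of $\psi$.* Consider first $\psi=\chi_{(0,1)}$. Then
$$-\pi F'(\xi)=\sqrt{(1-\xi)_+}-\sqrt{(-\xi)_+},$$
which is nonincreasing in $|\xi|$ on each half-line. Hence $f>0$, and $f(\kappa\xi)\le f(\xi)$ for $\kappa\ge1$. The bracket in (4.7) is therefore at least $(1-y^{-\gamma})f(lD(y))$, and $\mathcal S\ge c>0$ on $[-N,N]$.

If $F$ is changed by a function with Lipschitz constant $\epsilon$, then $\sqrt y\,D(y)$ times the bracket changes by at most $C\epsilon\min\{y-1,1\}$. So $\mathcal S$ changes by at most $C\epsilon$. Since
$$-2\pi F'(\xi)=\int_\xi^\infty\psi(\tau)(\tau-\xi)^{-1/2}d\tau,$$
the derivative $F'$ depends continuously, in the uniform norm, on $\psi\in L^3(0,1)$. We can thus choose a smooth admissible $\psi$ with $\mathcal S\ge c/2$ on $[-N,N]$. This proves (4.4).

Finally, $G_e\ge cG_\delta$ on the support of $\mu$. Averaging (4.2) and (4.3) in $e$, and combining with (4.4), completes the proof. ∎

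## 5. Construction of the kernel and proof of Theorem 1.1

We choose, in this order, a small $\alpha>0$, a large integer $J$, a small $\lambda_1>0$ and a small dyadic $\varepsilon$. Below, $o(1)$ refers to $\varepsilon\to0$ and is uniform in $r$. Set
$$\kappa=\tfrac12+\tfrac34\alpha,\qquad\nu=2^s\kappa .$$
For small $\alpha$ we have $\nu\in(1/2,1)$. Define $w=w_1+w_2+w_3$, where
$$w_1=\nu\,w^\varepsilon,\qquad w_2=\frac{1-\nu}J\sum_{j=1}^JW_{2^j\varepsilon},\qquad w_3=\alpha W_\varepsilon .$$
Denote by $b_i$ and $h_i$ the constants and potentials of the three parts. By Lemma 3.2 and Corollary 3.3, we have $b_1\to\kappa$, $b_2\to 0$, $b_3\to0$ and $m(K_w)\to1+\alpha$. So, for small $\varepsilon$,
$$b(K_w)>\tfrac12\,m(K_w).\tag{5.1}$$
We now verify (2.1) for $K_w$.

**Inside the cone.** Order by $q$ for $w_1$, and by $u$ for $w_2$ and $w_3$. By (3.4) and Proposition 4.1,
$$h-b\le\big(C\varepsilon^{\frac{1-s}2}-c\alpha\big)G_\varepsilon(\lambda).$$
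Since $G_\varepsilon(\lambda)\ge c\varepsilon^s\lambda$, this gives the first inequality in (2.1).

**Outside the cone.** Order by $q$ for $w_1$ and $w_2$. For $w_3$ we modify the ordering by $u$ near the wall. Let $\beta:H\to[0,1]$ be a smooth function of $r/z$, equal to $0$ for $r\le2z$ and to $1$ for $r\ge3z$. Set
$$\zeta(x,y)=\big(1-\beta(x)\beta(y)\big)\operatorname{sgn}\big(u(x)-u(y)\big)+\beta(x)\beta(y)\operatorname{sgn}(y_3-x_3).$$
For $r\le2$ the potential is that of Proposition 4.1.

For $r\ge2$, note that the ordering by $-z$ has potential $m(K_{W_\varepsilon})=1$, and the ordering by $u$ has nonnegative potential. Replacing $\beta(y)$ by $\beta(x)$ costs at most
$$C\int\min\{1,|X|/r\}\,K_{W_\varepsilon}(X)\,dX\le Cr^{-s},$$
uniformly in $\varepsilon$. In all cases, then,
$$h_3-b_3\ge\alpha\big(\beta^2-Cr^{-s}\chi_{\{r\ge2\}}\big)-o(1).\tag{5.2}$$

*Near the cone.* Let $0<\Lambda\le\lambda_1\le\min\{\lambda_0,1\}$. Summing Lemma 3.2(3) over the geometric sequence of scales gives $h_2-b_2\ge-\frac CJ\mathcal G_\varepsilon(\Lambda)$. Together with (3.5) and Proposition 4.1, this yields
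$$h-b\ge\Big(c\alpha-\frac CJ-C(\lambda_1+\varepsilon)^{\frac{1-s}2}\Big)\mathcal G_\varepsilon(\Lambda)\ge\frac{c\alpha}2\Lambda,$$
once $J$ is large and $\lambda_1,\varepsilon$ are small.

*Away from the cone.* Let $\Lambda\ge\lambda_1$. By Corollary 3.3, $\Phi_{w_1+w_2}\ge\kappa-o(1)$ on $[-1,1]$. By (3.3),
$$\Phi_{w_1+w_2}(k)\ge\tfrac12+c_1|k|^{-s}-o(1)\qquad\text{for }|k|\ge1,$$
where $c_1>0$ depends only on $s$. The proportion of angles with $r|\cos\phi|>1$ is $P(r)=\frac2\pi\arccos(1/r)$. Using (5.2), we obtain
$$h-b\ge P(r)\big(c_1r^{-s}-\tfrac34\alpha\big)+\alpha\big(\beta^2-Cr^{-s}\chi_{\{r\ge2\}}\big)-o(1).$$
Recall that $P\ge2/3$ for $r\ge2$. If $\alpha$ is small in terms of $s$ only, the right-hand side is at least $cP(r)-o(1)$ for $r\le3$, and at least $\alpha/4-o(1)$ for $r\ge3$. This proves (2.1) for $K_w$, and we now fix $\varepsilon$.

**Positivity and the value of $\sigma$.** Let $K_*\not\equiv0$ be a smooth nonnegative kernel supported in $\{|X'|\le|X_3|/2\}$. A line in one of these directions through a point of $\partial\Gamma\setminus\{0\}$ meets $\Gamma$ in a half-line. So $b(K_*)=0$, while $m(K_*)>0$. Consider
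$$K=K_w+\tau_1|X|^{-3-s}+\tau_2K_*,$$
and calibrate the last two terms by Lemma 2.2.

For small $\tau_1>0$, the kernel $K$ belongs to $\mathcal K(3,s)$ and satisfies (2.1) for every $\tau_2\ge0$. By (5.1) we may also assume that $b/m>1/2$ at $\tau_2=0$. As $\tau_2\to\infty$, the ratio $b/m$ decreases continuously to $0$. Hence we can choose $\tau_2$ with $b/m=(1-\sigma)/2$. This proves Theorem 1.1 for $n=3$.

**Higher dimensions.** Write points of $\mathbb R^n$ as $(X,Z)$, where $X$ collects the coordinates $x_1,x_2,x_n$. Take an even $0\le\varphi\in C_c^\infty(\mathbb R^{n-3})$ with integral one, and set
$$\widetilde K(X,Z)=(K_w+\tau_2K_*)(X)\,|X|^{3-n}\varphi(Z/|X|)+\tau_1'\,|(X,Z)|^{-n-s}.$$
Then $\widetilde K\in\mathcal K(n,s)$, and $\int\widetilde K(X,Z)\,dZ=K(X)$ for a suitable $\tau_1'>0$. Extend the calibration so that it does not depend on the additional variables. The proof of Lemma 2.1, with the truncation $|X|>\tau$, gives the same function $p$. This yields (1.3). ∎

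## 6. Droplets in a bounded container and proof of Theorem 1.2

Fix a smooth bounded convex set $\Omega\subset H$ with $\Omega\cap B_3=H\cap B_3$. Fix also an open convex set $E$ with $E\cap B_3=\Gamma\cap B_3$, $\overline E\subset\Omega\cup\{0\}$, and $\partial E\setminus\{0\}$ smooth.

We first treat $K_1=K_2=K$ and $\sigma\in[0,1)$, with the kernel $K$ and the calibration $\zeta$ of Section 5. The function $p=h-bz^{-s}$ satisfies
$$-\operatorname{sgn}(d)\,p\ge c\,|d|\,|x|^{-1-s}\quad\text{in }H.\tag{6.1}$$
Let $\zeta_d$ be the ordering by $d$ on $H\times H$, and let $p_d$ be the corresponding function in Lemma 2.1. Near the cone, $\zeta$ differs little from $\zeta_d$.

**Lemma 6.1.** *There is $\lambda_2>0$ such that, if $|\lambda(x)|\le\lambda_2$, then*
$$\int_H|\zeta-\zeta_d|(x,y)\,|x-y|\,K(x-y)\,dy\le C|d(x)|\,|x|^{-s}.$$

*Proof.* By scaling, let $|x|=1$. For such $x$, the function $\zeta(x,\cdot)$ is an average of orderings by functions $d\cdot\varpi$, where $\varpi$ is one of
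$$1,\qquad u_\xi/d,\qquad z+r,\qquad(z+r)z^{\gamma-1}.$$
Each $\varpi$ is Lipschitz near $x$, and $\varpi(y)\ge c\min\{1,|y|\}$. The orderings by $d\cdot\varpi$ and by $d$ can differ only when
$$|d(y)-d(x)|\le|d(x)|\,\Big|\frac{\varpi(x)}{\varpi(y)}-1\Big|\le C|d(x)|\min\{|x-y|,1\}\max\{1,1/|y|\}.$$
We integrate first in $y_3$, using $\partial_3d=1$.

If $|x-y|\le1/2$ and $\lambda_2$ is small, the condition above forces $|x-y|\le4|x'-y'|$. This region contributes at most $C|d(x)|\int_{|x'-y'|\le1}|x'-y'|^{-1-s}dy'$. The remaining region contributes at most
$$C|d(x)|\int_{\mathbb R^2}\max\{1,1/|y'|\}\,(1+|x'-y'|)^{-2-s}dy'.$$
Both integrals are finite. ∎

**A calibration of $E$.** Extend $d$ from $B_3$ to a Lipschitz function $\bar d$ on $\overline\Omega$ that is positive in $E$, negative outside $\overline E$, and smooth with nonzero gradient near $\partial E\setminus\{0\}$. Let $\vartheta:\overline\Omega\to[0,1]$ be Lipschitz and equal to $1$ near $\partial E$. We require that, outside $B_1$, its support avoids $\partial\Omega$ and lies where $\bar d$ is smooth with nonzero gradient.

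For $x,y$ on the same side of $\partial E$, set
$$\zeta_1(x,y)=\max\{\vartheta(x),\vartheta(y)\}\operatorname{sgn}\big(\bar d(x)-\bar d(y)\big).$$
On the other pairs let $\zeta_1=\pm1$, as required of a calibration. Then $\int_\Omega\zeta_1K\,dy$ is bounded for $x\notin B_1$.

Take a cutoff $\chi\in C_c^\infty(B_2,[0,1])$ with $\chi=1$ in $B_1$, and define the calibration
$$\widetilde\zeta(x,y)=\zeta_1(x,y)+\chi(x)\chi(y)\,(\zeta-\zeta_1)(x,y).$$
Let $p_1$ and $\widetilde p$ be the functions of Lemma 2.1 for $\zeta_1$ and $\widetilde\zeta$. Replacing $\chi(y)$ by $\chi(x)$ costs a bounded error, so
$$\widetilde p=\chi^2p+(1-\chi^2)\,\sigma V_\Omega+O(1)\quad\text{in }\Omega.\tag{6.2}$$

**The estimate near $\partial E$.** Let $U$ be the set of points in a thin neighborhood of $\partial E$ that, if they lie in $B_2$, also satisfy $|\lambda|\le\lambda_2$.

On $U\setminus B_1$, the function $p_1$ is Lipschitz, and it is smooth along $\partial E$. To see this, split $K$ with a smooth cutoff. The near part is smooth, because the level sets of $\bar d$ are smooth graphs. The far part is smooth along each level set, and it is Lipschitz because $|\{t<\bar d<t'\}|\le C(t'-t)$. In the same way, $p_d=O(|d|)$ on $U\cap(B_2\setminus B_1)$, since $p_d$ vanishes on $\partial\Gamma\setminus\{0\}$.

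Let $\theta_E$ equal $-1$ on $E$, $1$ on $\Omega\setminus E$, and $\sigma$ on $\Omega^c$. Define $\theta_\Gamma$ likewise from $\Gamma$ and $H$. The function
$$g_0(x)=\int_{B_3^c}(\theta_\Gamma-\theta_E)(y)\,K(x-y)\,dy$$
is smooth in $B_3$, and $p_1+g_0=p_d+O(|d|)$ on $U\cap B_2$. In particular $g_0=-p_1$ on $(\partial E\setminus\{0\})\cap B_2$. We extend $g_0$ from $B_2$ to a function in $C_c^\infty(\mathbb R^3)$ that equals $-p_1$ on all of $\partial E\setminus\{0\}$.

On $U\cap B_2$, Lemma 6.1 gives $\widetilde p=p_1+\chi^2(p-p_d)+O(|d||x|^{-s})$. Altogether,
$$\widetilde p+g_0=\chi^2p+O\big(|\bar d|\,|x|^{-s}\big)\quad\text{in }U.\tag{6.3}$$

**The choice of $g$.** We claim that, for a small $\varrho>0$,
$$-\operatorname{sgn}(\bar d)(\widetilde p+g_0)>0\ \text{ a.e. in }\Omega\cap B_\varrho,\qquad-\operatorname{sgn}(\bar d)(\widetilde p+g_0)\ge-C|\bar d|\ \text{ in }\Omega\setminus B_\varrho .$$
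In $U$, both statements follow from (6.1) and (6.3). In $B_\varrho\setminus U$ we have $|p|\ge c|x|^{-s}$, which dominates the bounded error in (6.2). In the rest of $\Omega$ we have $|\bar d|\ge c$. There the claim follows from (6.1) and (6.2), because $\sigma V_\Omega$ is nonnegative, and is bounded on $E\setminus B_1$.

Choose $\varphi\in C_c^\infty(\mathbb R^3)$, equal to $-q$ near the origin, with $\varphi\,\bar d\le0$ in $\Omega$ and $|\varphi|\ge c|\bar d|$ in $\Omega\setminus B_\varrho$. Set $g=g_0+M\varphi$ with $M$ large. Then $\widetilde p+g$ is negative a.e. in $E$ and positive a.e. in $\Omega\setminus E$. By Lemma 2.1,
$$\mathcal C(F)-\mathcal C(E)\ge\int_{F\triangle E}|\widetilde p+g|\qquad\text{for all }F\subseteq\Omega .$$
So $E$ is the unique minimizer, even without the volume constraint.

**The remaining cases.** Denote by $K^{s,\sigma}$ and $g^{s,\sigma}$ the kernel and potential just constructed. The sets $\Omega$ and $E$ do not depend on them.

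- If $\sigma=0$, take $K_1=K^{s_1,0}$ and $g=g^{s_1,0}$. The kernel $K_2$ plays no role.
- If $s_1=s_2=s$ and $\sigma\ge1$, take $K_1=K^{s,1/2}$, $K_2=K_1/(2\sigma)$ and $g=g^{s,1/2}$.
- If $s_1>s_2$ and $\sigma>0$, let $\chi_0\in C_c^\infty(\mathbb R^3,[0,1])$ be even and equal to $1$ on $\Omega-\Omega$. Take
$$K_1=K^{s_1,0}+\chi_0K^{s_2,1/2},\qquad K_2=\frac{K^{s_2,1/2}}{2\sigma},\qquad g=g^{s_1,0}+g^{s_2,1/2}.$$
Then $K_i$ is regular of order $s_i$, and $\mathcal C$ is the sum of two functionals that both have $E$ as their unique minimizer.

Negative values of $\sigma$ are obtained by passing to the complement. ∎

## Appendix A. The planar case and proof of Proposition 1.3

Let $E$ be a minimizing cone. Take $\xi\in C_c^\infty(B_1)$ with $\xi=1$ in $B_{1/2}$. For large $R$, let $E^\pm$ be the images of $E$ under the maps $x\mapsto x\pm\xi(x/R)e_1$, which preserve $H$ and $V_H$.

We change variables in $\mathcal E_R(E^\pm)$ and expand the kernel and the Jacobians, as in [SV13, CSV19]. The wall terms are affine in the perturbation, and the first-order terms cancel in the sum. The second-order terms are bounded by $CR^{-2}K(x-y)$. By scaling, the interaction energy of $E$ in $B_R$ is at most $CR^{2-s}$. Hence
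$$\mathcal E_R(E^+)+\mathcal E_R(E^-)-2\mathcal E_R(E)\le CR^{-s}.$$
We also have
$$\mathcal E_R(E\cap E^+)+\mathcal E_R(E\cup E^+)+2I_K(E\setminus E^+,E^+\setminus E)=\mathcal E_R(E)+\mathcal E_R(E^+).$$
Comparing $E$ with $E^-$, $E\cap E^+$ and $E\cup E^+$ gives $I_K(E\setminus E^+,E^+\setminus E)\le CR^{-s}$.

Letting $R\to\infty$, we see that one of the sets $E$ and $E+e_1$ contains the other, up to a null set. Since $E$ is a cone, $\chi_E$ is monotone in $x_1$, and the claim follows. ∎
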